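# Sharp bounds for exceptional handlebody attachments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby showed that attaching handlebodies to a simple 3-manifold gives a manifold with hyperbolic-like properties, unless one of finitely many exceptional curves bounds a disc. On a boundary component of genus $g$, his bound on the length of these curves is linear in $g$, and the bound on their number is exponential. We prove that $O(g^6)$ exceptional curves suffice and that this order is optimal. We also lower the length bound to $12\log g+O(1)$. For connected boundary we determine the optimal length bound up to an error $O(g^{-2})$.

## 1. Introduction

Throughout, $M$ is a *simple* 3-manifold: compact, connected, orientable, irreducible, atoroidal and acylindrical, with non-empty incompressible boundary, and not a ball. By Thurston's theorem, $M$ minus its boundary tori has a finite-volume hyperbolic metric with totally geodesic boundary. The *length* of a curve on $\partial M$ is that of its geodesic representative. On a torus it is measured on the horospherical cross-section whose shortest closed geodesic has length 1.

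An *attachment* is a closed manifold $N=M\cup H$, where $H$ is a union of handlebodies and $\partial H=\partial M$. A *meridian* is an essential simple closed curve on $\partial M$ that bounds a disc in $H$.

### Previous results

Lackenby [La2, Theorems 1 and 2] found a finite set $\mathcal C$ of curves on $\partial M$ with the following property. If no curve of $\mathcal C$ is a meridian, then $N$ is irreducible, atoroidal, word hyperbolic and not Seifert fibred, and $H$ is $\pi_1$-injective. By Perelman's geometrisation theorem, $N$ is then hyperbolic.

The set $\mathcal C$ consists of the simple curves of length at most $2\pi$ on tori, and of length at most
$$\frac{2\pi}{\sinh\left(\frac14\log\frac{g+1}{g-1}\right)}\sim 4\pi g \tag{1}$$
on components of genus $g\ge2$. The accompanying bound on $|\mathcal C|$, from Hass, Wang and Zhou [HWZ], is exponential in $g$.

When only tori are filled, the 6-theorem of Agol [Ag] and Lackenby [La1] replaces $2\pi$ by 6; see also [FPS]. There is related work on single 2-handle additions, such as [SW], and on iterated gluing maps [BJM]. To my knowledge, (1) and the exponential count are still the best general bounds for $g\ge2$, and the true orders of growth were not known.

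### New results

Consider two properties of an attachment.

* $(P_5)$: $N$ is irreducible and aspherical, and the fundamental groups of the components of $H$ inject into $\pi_1N$ as a malnormal family.
* $(P_6)$: $(P_5)$ holds and $N$ is hyperbolic.

Property $(P_6)$ implies all of Lackenby's conclusions.

**Theorem A (number).** *There is a universal constant $K$ with the following property. Let $M$ be simple and $k\in\{5,6\}$. On each component of $\partial M$, of genus $g$ say, one can choose at most $Kg^k$ essential simple closed curves, so that $(P_k)$ holds for every attachment in which no chosen curve is a meridian.*

For $g\geq 2$ put
$$r_g=\operatorname{arccosh}\frac1{2\sin(\pi/6g)}=\log\frac{6g}{\pi}+O(g^{-2}).$$

**Theorem B (length).** *Property $(P_6)$ holds under either of the following hypotheses.*

1. *$\partial M$ is connected of genus $g\ge2$, and every meridian has length greater than $12r_g$.*
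2. *$\partial M$ is arbitrary, and every meridian on a component of genus $g$ has length greater than $\Lambda(g)$. Here $\Lambda(1)=6$, $\Lambda(2)=22$, and $\Lambda(g)=12\log(4g-1)$ for $g\ge3$.*

Both parts improve Lackenby's bound in every genus to which they apply. For $g=2,10,100$, the bound (1) is about $22.6,\ 125,\ 1257$, while $12r_g$ is about $15.3,\ 35.4,\ 63.0$.

**Theorem C (sharpness).** *There is $\kappa>0$ such that, for every sufficiently large $g$, each of the following holds for some simple $M$ with connected boundary of genus $g$.*

1. *Given any set of fewer than $\kappa g^6$ essential simple closed curves on $\partial M$, some attachment has none of them as a meridian and contains an embedded Klein bottle.*
2. *The same holds with $\kappa g^5$ curves and an embedded projective plane.*
3. *Some attachment contains an embedded Klein bottle, although all its meridians have length at least $12r_g-O(g^{-2})$.*

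These attachments fail Lackenby's conclusions. Indeed, a closed non-orientable surface in $N$ is one-sided, so it is non-zero in $H_2(N;\mathbb Z/2)$. If $N$ is aspherical, every map $\mathbb{RP}^2\to N$ is null-homotopic. If $N$ is hyperbolic, every map from a Klein bottle has cyclic image on $\pi_1$, and so factors through a circle up to homotopy.

Thus the optimal number of exceptional curves has order exactly $g^6$ for hyperbolicity and $g^5$ for asphericity. For connected boundary, the optimal length threshold for hyperbolicity is $12\log(6g/\pi)+O(g^{-2})$.

The use of pleated surfaces and packing estimates follows Agol's proof of the 6-theorem. The estimate in Section 5 is a cell-by-cell relative of inequalities of Böröczky [Bö] and Bavard [Bav]. The shadows in Section 2 come from Basmajian [Bas] and Kojima–Miyamoto [KM]. Our examples lie in the class of manifolds studied by Frigerio, Martelli and Petronio [FMP].

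## 2. Preliminaries

The universal cover $\tilde M\subset\mathbb H^3$ is the complement of a family of disjoint open half-spaces. Its *peripheral pieces* are its boundary planes and the horoballs bounded by lifts of the chosen cusp cross-sections. By discreteness, non-trivial elements stabilising distinct peripheral pieces have no common fixed point at infinity.

Let $P$ be a boundary plane covering a component $S$ of genus $g$. The orthogonal projection to $P$ of another boundary plane $Q$ is an open disc $D_Q$. Its radius $R$ satisfies $\cosh R=\coth\operatorname{dist}(P,Q)$.

These discs are disjoint, because they are the projections of disjoint round discs at infinity on one side of $P$. They are permuted freely by $\pi_1S$. Hence they descend to disjoint embedded discs in $S$, which we call *shadows*.

**Lemma 2.1.**

1. *Distinct peripheral horoballs have disjoint interiors. Each is at distance at least $\log2$ from every boundary plane.*
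2. *If $x\in P$ and $\operatorname{dist}(x,Q)\le\delta$, where $\sinh\delta<1$, then $D_Q$ contains the open disc of radius $\log(1/\sinh\delta)$ about $x$.*
3. *$\coth\operatorname{dist}(P,Q)\le2g-1$.*
4. *(Kojima–Miyamoto [KM], Miyamoto [Mi].) If $\partial M=S$, then $\sinh(\frac12\operatorname{dist}(P,Q))\ge1/(2\sinh r_g)$.*

*Proof.* (1) The first assertion is Shimizu's lemma. For the second, place the horoball at height $\ge1$ in upper half-space. The removed half-spaces are half-balls disjoint from their translates by a unit vector. So their radii are at most $1/2$.

(2) Let $x_0$ be the centre of $D_Q$. For $y\in P$,
$$\sinh\operatorname{dist}(y,Q)=\sinh\operatorname{dist}(P,Q)\,\cosh\operatorname{dist}(y,x_0).$$
This quantity changes by a factor of at most $e^t$ over distance $t$. Wherever it is less than 1, we have $y\in D_Q$.

(3) The shadow has area $2\pi(\cosh R-1)\le4\pi(g-1)$.

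(4) Let $\lambda$ be the least distance between boundary planes. Suppose $Q\neq Q'$ are both at distance $\lambda$ from $P$, and the centres of $D_Q$ and $D_{Q'}$ are $\delta$ apart. The right-angled hexagon formula gives
$$\sinh\lambda\,\sinh(\delta/2)=\cosh(\tfrac12\operatorname{dist}(Q,Q'))\ge\cosh(\lambda/2).$$
So the two feet of a shortest orthogeodesic are the centres of disjoint embedded discs in $S$ of radius $r$, where $2\sinh r\sinh(\lambda/2)=1$.

Define $\theta$ by $2\sin(\theta/2)\cosh r=1$. Böröczky's theorem [Bö] says that every Voronoi cell of a packing of $\mathbb H^2$ by discs of radius $r$ has area at least $2\pi(\pi-3\theta)/3\theta$. Two such cells have total area $4\pi(g-1)$. Hence $\theta\ge\pi/3g$, that is, $r\le r_g$. ∎

The next lemma converts singular loops into meridians. Part (1) is Claim 7 of [La2], for an arbitrary metric.

**Lemma 2.2.** *Let $S$ bound a handlebody $H$. Let $\gamma$ be a loop that is essential in $S$ and null-homotopic in $H$.*

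1. *For any Riemannian metric on $S$, some meridian is no longer than $\gamma$.*
2. *If $\gamma$ is a path of $n$ edges in a finite graph $\Gamma\subset S$, then some meridian is homotopic to a closed path of at most $n$ edges in $\Gamma$.*

*Proof.* (1) The surface $\partial\tilde H$ is a planar regular cover of $S$ to which $\gamma$ lifts. Let $c$ be a shortest essential loop in it. Then $c$ is a simple closed geodesic.

Suppose a translate $c'\ne c$ meets $c$. By planarity they cross at least twice. Two crossing points divide $c$ and $c'$ into four arcs, and by symmetry we may assume that a shortest one, $\beta$, lies in $c'$. Joining $\beta$ to the two arcs of $c$ gives two loops with corners, neither longer than $c$. One of them is essential, and rounding its corners gives a contradiction.

So $c$ covers a simple closed curve in $S$. This curve is null-homotopic in $H$, because $\pi_1H$ is torsion-free. By Dehn's lemma it is a meridian.

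(2) Thicken $\Gamma$ to a union $U$ of discs and bands. Choose a metric on $S$ in which each band is a flat rectangle of length 1 and each edge of $\Gamma$ has length less than $1+1/n$. Multiply it by a function $\ge1$ that equals 1 on $\Gamma$ and is a large constant outside a thin neighbourhood of $\Gamma$. Then every essential loop of length less than $n+1$ lies in $U$. The meridian given by (1) is such a loop, and it runs along bands at most $n$ times. ∎

## 3. A surface that detects failure

The following reduction is a variant of the arguments in [La1, La2].

**Proposition 3.1.** *Suppose $(P_k)$ fails. Then there are a surface $\Sigma$, disjoint discs $\Delta_1,\dots,\Delta_n$ in its interior, and a map*
$$\varphi:(F,\partial F)\to(M,\partial M),\qquad F=\Sigma\setminus\textstyle\bigcup_i\operatorname{int}\Delta_i,$$
*with the following properties.*

1. *$\Sigma$ is a disc, a sphere, an annulus or, only if $k=6$, a torus. Also $\chi(F)<0$, so $n\ge1$.*
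2. *Each component of $\partial F$ maps to an essential loop in $\partial M$, and each $\varphi|\partial\Delta_i$ is null-homotopic in $H$.*
3. *No essential embedded arc of $F$ maps to an arc that is homotopic in $M$, rel endpoints, into $\partial M$.*

*Proof.* Call a map $\varphi:(\Sigma,\partial\Sigma)\to(N,H)$ a *witness* if it is of one of these types:

* (I) a disc whose boundary is essential in $H$;
* (II) a homotopically non-trivial sphere;
* (III) an annulus whose core is essential in $N$, and whose spanning arc is not homotopic rel endpoints into $H$;
* (IV) a $\pi_1$-injective torus.

If there is no witness of types I–III, then $H$ is $\pi_1$-injective and malnormal, $\pi_1N$ is infinite, and $\pi_2N=0$. With the Poincaré conjecture this gives $(P_5)$. If there is also none of type IV, geometrisation gives $(P_6)$.

Consider witnesses of the first type that occurs. By transversality to a spine of $H$, any of them can be homotoped so that some disjoint interior discs $\Delta_1,\dots,\Delta_n$ map to $H$ and the remainder $F$ maps to $M$. Choose a witness in this form with $n$ minimal.

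The components of $\partial\Sigma$ are essential in $\partial M$ by definition. If some $\partial\Delta_i$ were inessential in $\partial M$, we could use $\pi_2H=0$ to homotope $\varphi|\Delta_i$ into $\partial M$ and reduce $n$. This proves (2).

Suppose an arc $\alpha$ violates (3). After a homotopy, a band around $\alpha$ maps into $\partial M$. Let $Z$ be the union of this band and the discs $\Delta_i$ that it meets. Then $\varphi(Z)\subset H$.

If $\alpha$ joins two different discs, we can use $Z$ as a single disc. If it joins a disc to $\partial\Sigma$, we can cut $Z$ off $\Sigma$. Both operations reduce $n$. By the definition of type III, $\alpha$ cannot join two components of $\partial\Sigma$.

So both ends of $\alpha$ lie on one component of $\partial F$. Since $\alpha$ is essential, each disc component of $\overline{\Sigma\setminus Z}$ contains some $\Delta_i$. We treat the types in turn.

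* *Type I.* If $\alpha$ ends on $\partial\Sigma$, one of the two complementary discs is a witness with smaller $n$. Otherwise $Z$ is an annulus surrounding a disc $\Delta$. By minimality $\Delta$ is not a witness. So we can redefine $\varphi$ on $\Delta$ to have image in $H$, which reduces $n$.
* *Type II.* The core of the annulus $Z$ is null-homotopic in $H$, as type I does not occur. Surgery on it gives two spheres, each with fewer than $n$ discs. One of them is non-trivial.
* *Types III and IV, when $Z$ cuts off a disc $\Delta$.* As types I and II do not occur, $\varphi|\Delta$ is homotopic rel boundary into $H$. Now use $Z\cup\Delta$ as one disc, or cut it off if it meets $\partial\Sigma$. This reduces $n$.
* *Types III and IV, when $Z$ is an essential annulus.* In type III, one of the two complementary annuli is a witness with smaller $n$. In type IV, the complementary annulus is not a witness, so its spanning arc is homotopic into $H$. Then $\varphi_*\pi_1\Sigma\cong\mathbb Z^2$ lies in a free group.

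Each case is contradictory, which proves (3).

Finally, $F$ is not closed, because $\pi_2M=0$ and every $\mathbb Z^2$ in $\pi_1M$ is peripheral and has cyclic image in $\pi_1N$. It is not a disc, by (2) and incompressibility. It is not an annulus, since by (2) and (3) its core would be a non-trivial element stabilising two peripheral pieces. So $\chi(F)<0$. ∎

## 4. Voronoi cells

Fix $\varphi:F\to M$ as in Proposition 3.1.

### Pleating

Cut $F$ into hexagons along disjoint essential arcs. For each boundary component of $\tilde F$, choose equivariantly a fixed point at infinity of the image of its stabiliser. By Proposition 3.1(3), the two ends of each lifted arc receive different points. So each hexagon determines a non-degenerate ideal triangle, which lies in the convex set $\tilde M$.

Thurston's spinning construction ([Th, Chapter 8]; see [Ag] for cusps) now gives a pleated surface. That is, $F$ acquires a finite-area hyperbolic metric with geodesic boundary and cusps, and $\varphi$ becomes 1-Lipschitz. Boundary geodesics map by local isometries to closed geodesics in $\partial M$. Near each cusp, $\varphi$ maps strips isometrically to vertical strips.

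Regard $\tilde F$ as a convex subset of $\mathbb H^2$. Call its boundary lines and its cusp points *ends*. For each end $e$ we define a function $\psi_e$ on $\tilde F$.

* If $e$ is a line, put $\psi_e=\sinh\operatorname{dist}(\cdot,e)$.
* If $e$ is a cusp point, place the corresponding peripheral horoball of $\tilde M$ at height $\ge1$. Choose upper half-plane coordinates $(x,y)$ with $e=\infty$, such that $\tilde\varphi$ preserves height for large $y$. Put $\psi_e=1/(2y)$, and call $\{y\ge1\}$ the horoball of $e$.

In the second case, the Euclidean translation length of the generator of the stabiliser of $e$ is at least the length of the corresponding loop on $\partial M$.

### The cells

Let
$$V_e=\{z\in\tilde F:\psi_e(z)\le\psi_{e'}(z)\text{ for all ends }e'\}.$$
The functions $\psi_e$ are linear in the hyperboloid model, so these sets form a locally finite decomposition into convex polygons. Each $V_e$ contains a collar of $e$ or a small horoball at $e$. By convexity, it contains the perpendicular from each of its points to $e$. Also, $\min_e\psi_e$ is bounded.

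It follows that the polygons descend to annular *cells* in $F$, one for each boundary component or cusp. Their frontiers form a finite graph $G$, with valences at least 3, onto which $F$ deformation retracts. A *side* of a cell is an edge of $G$ on its frontier, counted with multiplicity.

**Lemma 4.1.** *Among the $n$ cells belonging to the curves $\partial\Delta_i$, one has area at most $2\pi$, and one has at most $k$ sides.*

*Proof.* The total area is $2\pi(n-\chi(\Sigma))\le2\pi n$. The graph $G$ has at most $-3\chi(F)$ edges, so there are at most $6n-6\chi(\Sigma)$ sides in total. If $\Sigma$ is not a torus, then either $\chi(\Sigma)>0$ or some sides belong to cells of $\partial\Sigma$. In that case the $n$ cells have fewer than $6n$ sides together. ∎

Suppose $V_e$ meets $V_{e'}$, where $e\ne e'$. The perpendiculars from a common point to $e$ and $e'$ project to an essential embedded arc in $F$. So $e$ and $e'$ correspond to distinct peripheral pieces. As $\tilde\varphi$ is 1-Lipschitz, we obtain:

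> $(*)$ If $V_e$ meets $V_{e'}$, the signed distance between their lines or horoballs is at least the distance between the corresponding, distinct, peripheral pieces of $\tilde M$.

**Lemma 4.2.**

1. *A side of the cell of a cusp point $e=\infty$ lies on a semicircle of radius at most 1.*
2. *A side of the cell of a line $e$ lies on a geodesic at some distance $u>0$ from $e$. If the neighbouring end $e'$ is a line, then $u=\frac12\operatorname{dist}(e,e')$. If it is a cusp point, then $\tanh u\ge1/2$.*
3. *At each vertex of $V_e$ we have $\psi_e\ge1/\sqrt3$.*
4. *Suppose $M$ has no cusps and all its boundary planes are at least $2w$ apart. Then the distance $h$ from a vertex of $V_e$ to $e$ satisfies $\cosh h\ge\frac2{\sqrt3}\cosh w$.*

*Proof.* Let $e=\infty$ be a cusp point, and let $V_{e'}$ meet $V_e$. We use $(*)$ and Lemma 2.1(1).

If $e'$ is a cusp point, its horoball has diameter $D\le1$. The bisector $\{\psi_e=\psi_{e'}\}$ is a semicircle of radius $\sqrt D$.

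If $e'$ is a line, say $|z|=R$, then $R\le1/2$ and $\psi_{e'}=(|z|^2-R^2)/(2Ry)$. The bisector is
$$|z|^2=R^2+R\le3/4. \tag{2}$$
Its distance $u$ from $e'$ satisfies $e^{2u}=1+1/R\ge3$, so $\tanh u\ge1/2$. The bisector of two lines is their usual equidistant geodesic. This proves (1) and (2).

If ends of both kinds occur at a vertex, equation (2) gives $y\le\sqrt3/2$ there, which is assertion (3). Otherwise, choose two of the perpendiculars from the vertex that make an angle $\vartheta\le2\pi/3$. Let $\lambda\ge0$ be the distance between their lines or horoballs. For lines,
$$\cosh(\lambda/2)=\cosh h\,\sin(\vartheta/2).$$
For horoballs, $e^{\lambda/2}=2\psi_e\sin(\vartheta/2)$. These formulas give (3) and (4). ∎

## 5. Proof of Theorem B

Suppose $(P_6)$ fails. By Lemma 4.1, the cell of some $\partial\Delta_i$ has area at most $2\pi$. By Lemma 2.2(1), it suffices to bound the length of the loop $\varphi(\partial\Delta_i)$.

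**A cusp cell.** The cell is the region above a graph $y=y(x)$. Its area is $\int dx/y(x)$ over one period.

By Lemma 4.2(1) and (3), each component of $\{y(x)>\sqrt3/2\}$ corresponds to a symmetric arc of a circle of radius at most 1, with half-angle $\omega\le\pi/6$. It has width $\sqrt3\tan\omega$ and contributes area $2\omega$. The ratio of width to area is therefore at most $3/\pi$. Elsewhere the ratio is at most $\sqrt3/2<3/\pi$.

So the period is at most 6, and the loop has length at most 6.

**A cell of a geodesic of length $\ell$.** In Fermi coordinates the cell is $\{0\le h\le h(t)\}$, and its area is $\int_0^\ell\sinh h(t)\,dt$. A side on a geodesic at distance $u$ has the equation
$$\tanh h(t)=\tanh u\,\cosh(t-t_0). \tag{3}$$
Suppose that all sides have $u\ge w$, and that all vertices have height at least $h_0>w$. Define $b_0>0$ and $A\in(0,\pi/2)$ by
$$\cosh b_0=\frac{\tanh h_0}{\tanh w},\qquad \sin A=\sinh w\,\sinh b_0 .$$
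We claim that
$$\ell\le2\pi b_0/A. \tag{4}$$

Each component of $\{h(t)<h_0\}$ lies under a single side. After translating $t$, it is an interval $(-b,b)$ with $b\le b_0$, on which
$$\tanh h(sb)=\tanh h_0\,\frac{\cosh sb}{\cosh b},\qquad -1<s<1.$$
For fixed $s$, the right-hand side decreases with $b$. So the mean of $\sinh h$ over the interval is least when $b=b_0$. In that case the region consists of two Lambert quadrilaterals, each of area $A$, and the mean is $A/b_0$. Outside these intervals, $\sinh h\ge\sinh h_0\ge A/b_0$. Thus the cell has area at least $\ell A/b_0$, which proves (4).

*Connected boundary.* By $(*)$, Lemma 2.1(4) and Lemma 4.2, we may take
$$\sinh w=\frac1{2\sinh r_g},\qquad\cosh h_0=\frac2{\sqrt3}\cosh w.$$
Then $\cosh^2b_0=1+1/(4\sinh^2w)$. So $b_0=r_g$ and $A=\pi/6$, and (4) gives $\ell\le12r_g$.

*General boundary.* By $(*)$, Lemma 2.1(3) and Lemma 4.2, we may take $\coth2w=2g-1$ and $\tanh h_0=1/2$. Put
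$$X=\coth w=2g-1+2\sqrt{g(g-1)},\qquad \sigma=\sinh^2w=\frac1{X^2-1}.$$
Then $5.8<X<4g-2$ and $\sigma<1/32$. Also $\cosh b_0=X/2$ and $\cos2A=(1+3\sigma)/2$.

For $g=2$ we find $b_0<1.732$ and $A>0.496$, so $\ell<22$. In general $b_0<\log X$, and the mean value theorem gives $2A\ge\frac\pi3-1.8\sigma\ge\frac\pi3(1-2\sigma)$. Therefore
$$\frac{\ell}{12}\le\log X+\frac{2\log X}{X^2-3}\le\log X+\frac1{X+1}\le\log(X+1)<\log(4g-1).$$
The second inequality holds for $X\ge5.8$. This proves Theorem B. ∎

## 6. Proof of Theorem A

All constants in this section are universal. We choose the curves in terms of $M$ alone, and then show that they suffice.

### The curves

On a torus, choose all slopes of length at most 12. Their number is bounded, since the shortest lattice vector has length 1.

Let $S$ be a component of genus $g\ge2$. For each shadow of radius $R\ge3$, call the closed concentric disc of radius $R-1$ a *core*. Call a closed geodesic in $S$ *$k$-special* if it is a concatenation
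$$\alpha_1\beta_1\cdots\alpha_j\beta_j,\qquad1\le j\le k,$$
where each $\alpha_i$ lies in a core and each $\beta_i$ has length at most 66.

**Lemma 6.1.** *There are $O(g^k)$ $k$-special geodesics. There is a universal $n_0$ such that each is a path of at most $n_0$ edges in an embedded graph with at most $n_0$ edges.*

*Proof.* In each core choose a maximal 1-separated set, for the intrinsic metric of that core. Let $Y$ be the union of these sets. The open discs of radius $1/2$ about the points of $Y$ are embedded and disjoint. So $|Y|=O(g)$, and the preimage of $Y$ in $\mathbb H^2$ is 1-separated. Hence there are only $O(g)$ oriented geodesic arcs of length at most 68 with both ends in $Y$.

Given a $k$-special geodesic, slide the ends of each $\beta_i$ a distance at most 1 within their cores to points of $Y$, and straighten. This gives a sequence of $j$ such arcs. The cores are disjoint and simply connected, so the sequence determines the free homotopy class of the geodesic. This gives the bound $O(g^k)$.

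The injectivity radius of $S$ is at least 1 on the cores. Its hyperbolic sine changes by a factor of at most $e^t$ over distance $t$. So along each $\beta_i$ it is at least a universal constant $\eta\in(0,1)$. Cut the $\beta_i$ into boundedly many segments of length less than $\eta/2$.

Among these segments and the $\alpha_i$, any two that meet lie in a common embedded round disc, which is either a shadow or a disc of radius $\eta$. So they cross transversely at most once. Likewise, each segment is embedded. Taking the crossing points and the endpoints of the segments as vertices makes the image of the geodesic into the required graph. ∎

On $S$ choose the following curves, up to isotopy.

* (a) All simple closed geodesics of length at most 66.
* (b) For each $k$-special geodesic, all essential simple closed curves homotopic to a path of at most $n_0$ edges in its graph.

For fixed $L$, a closed hyperbolic surface of genus $g$ has $O(g)$ primitive closed geodesics of length at most $L$ [Bu, Theorem 4.1.6 and Lemma 6.6.4]. So (a) contributes $O(g)$ curves. By Lemma 6.1, (b) contributes $O(g^k)$.

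### They suffice

Suppose $(P_k)$ fails. By Lemma 4.1, the cell of some $\partial\Delta_i$ has at most $k$ sides. If it is a cusp cell, its period is at most $2k\le12$ by Lemma 4.2(1). Then a chosen slope is a meridian.

Otherwise $\gamma=\varphi(\partial\Delta_i)$ is a closed geodesic on a component $S$, and it is null-homotopic in $H$. Let $e$ be a corresponding line of $\tilde F$, mapping into the plane $P$. By (3), a side with parameters $u,t_0$ projects into the interval of $e$ with centre $t_0$ and radius
$$\rho(u)=\operatorname{arccosh}(\coth u)<\log(2\coth u).$$
At most $k$ such intervals cover $\partial\Delta_i$. If $u>1/100$, the interval has length less than 11.

Suppose $u\le1/100$. By Lemma 4.2(2), the neighbouring end is a line at distance $2u$ from the point $t_0$. So $\tilde\varphi(t_0)$ is within $2u$ of a boundary plane $Q\ne P$. By Lemma 2.1(2), $D_Q$ contains the open disc about $\tilde\varphi(t_0)$ of radius
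$$R_u=\log(1/\sinh2u)>3.$$
Thus the interval of radius $R_u-1$ about $t_0$ maps into a core. Moreover,
$$\rho(u)-R_u<\log(4\cosh^2u)<2.$$
So the rest of the interval of radius $\rho(u)$ has length less than 6.

We conclude that $\gamma$ is covered by at most $k$ intervals lying in cores, together with a set of length at most 66. If there are no such intervals, then $\gamma$ has length at most 66, and Lemma 2.2(1) gives a meridian of type (a).

Otherwise merge any overlapping intervals, which necessarily lie in the same core. They cannot cover $\gamma$, since $\gamma$ is essential. So $\gamma$ is $k$-special, and Lemma 2.2(2) gives a meridian of type (b). This proves Theorem A. ∎

## 7. One-edge triangulations containing a given surface

In this section, a *triangulation* is a connected gluing of oriented tetrahedra by orientation-reversing affine face pairings.

Suppose it has $g\ge2$ tetrahedra and only one edge. By [FMP, Section 1], truncating the vertices gives a simple manifold $M$ with connected boundary $S$ of genus $g$. Its hyperbolic structure is made of regular truncated tetrahedra with dihedral angle $\pi/3g$. Thus $S$ is tiled by equilateral triangles with angles $\pi/3g$, whose sides have length $2r_g$. Each face becomes a hexagon with three *boundary sides*, which are edges of this tiling.

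### Insertions

Going around an edge of a triangulation, one meets a cyclic sequence of sides of faces. We call this the *cycle* of the edge. Because of the orientation, directing the edge is equivalent to directing its cycle.

**Lemma 7.1.** *Let $t$ be a face, let $n\ge1$, and let $\varpi$ be a permutation of the sides of $t$ with sign $(-1)^n$. One can unglue $t$ and insert a block of $n$ tetrahedra that has no interior edges and joins each side $s$ of one copy of $t$ to the side $\varpi(s)$ of the other. The truncation triangles of the block form a connected surface.*

*Proof.* In a tetrahedron $0123$, glue the face $012$ to the face $123$ in that order. This gluing reverses orientation and identifies all four vertices. The edge classes are $\{01,12,23\}$, $\{02,13\}$ and $\{03\}$.

These classes join the sides $01,13,03$ of the free face $013$ to the sides $23,02,03$ of the free face $023$, respectively. The orientation-reversing map $013\to023$ sends those sides to $02,23,03$ instead. So this block realises a transposition. Stacking $n$ copies and rotating the last gluing realises any permutation of sign $(-1)^n$. ∎

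We use three special cases.

* **Merging.** Transpose two sides that belong to different edges. This splices one cycle into the other, and reduces the number of edges by one.
* **Pillow.** Take $n=2$ and $\varpi=\mathrm{id}$. This replaces $t$ by two faces with the same directed sides, and only lengthens the cycles.
* **Padding.** Suppose two sides of $t$ lie in one directed edge and point opposite ways around $\partial t$. The cycle then crosses $t$ in opposite directions at these sides. Transposing them keeps it a single cycle and reverses the segment between them. Using this transposition or the identity, we can insert any number of tetrahedra at $t$ without changing the number of edges.

### The base triangulation

Let $T$ be a closed connected surface, not necessarily orientable, glued from triangles. Direct its edges, and let $s_i,s_i'$ be the two triangle sides glued along the $i$th edge, for $1\le i\le\nu$. Take two further triangles $\tau,\tau'$, and direct the sides of each non-cyclically.

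**Lemma 7.2.** *There is a one-edge triangulation in which $\tau$, $\tau'$ and the triangles of $T$ are distinct faces, all their sides are directed the same way along the edge, and these sides occur in the cyclic order*
$$(\text{sides of }\tau),\ s_1,\dots,s_\nu,\ (\text{sides of }\tau'),\ s_\nu',\dots,s_1'. \tag{5}$$

*Proof.* Make each triangle the equator of an oriented bipyramid consisting of two tetrahedra. Each directed equatorial side lies in two lateral faces. Rotating positively about the side, one enters the bipyramid through one of these faces and exits through the other.

Glue the exit face of each side in (5) to the entry face of the next, matching the directed sides. These gluings reverse orientation and use each lateral face once. The equatorial sides become a single edge $\mathsf e$, with the required cyclic order.

Any other edge shares a lateral face with $\mathsf e$. Merge it into $\mathsf e$ at that face, and repeat. This preserves the order and directions of the sides in (5). ∎

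Let $g_0$ be the number of tetrahedra in this triangulation. It depends only on $T$ and the choices just made. Padding at $\tau$ changes the cycle only in the gap between $s_1'$ and $s_1$. Padding at $\tau'$ changes it only in the gap between $s_\nu$ and $s_\nu'$.

The pairs $\{s_i,s_i'\}$ are unlinked in (5). In a neighbourhood $\mathsf e\times D^2$ of the edge, we can therefore join the hexagons of $T$ in pairs along disjoint chords of $D^2$. This produces a properly embedded surface in $M$, homeomorphic to $T$ minus a disc at each vertex.

Its boundary curve at a vertex $v$ is homotopic to the edge path formed by the boundary sides at the corners around $v$. If all these boundary curves are meridians, then the attachment contains an embedded copy of $T$.

## 8. Proof of Theorem C

For a system $\mu$ of disjoint essential simple closed curves on $S$, let $S[\mu]$ be the compression body obtained by compressing them. A meridian of $S[\mu]$ is an essential simple closed curve on $S$ that bounds a disc in it.

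**Lemma 8.1.** *Let $\mathcal C$ be a finite set of essential simple closed curves on $S$, none of which is a meridian of $W=S[\mu]$. Then there is a handlebody $H\supset W$ with boundary $S$ in which none of them is a meridian.*

*Proof.* By Dehn's lemma, the curves are non-trivial in $\pi_1W$. This group is the free product of a free group and the fundamental groups of the components $S'$ of $\partial W\setminus S$. Filling each $S'$ with a handlebody turns $W$ into a handlebody.

By the normal form theorem for free products, it suffices to fill each $S'$ so that finitely many given essential loops in $S'$ stay non-trivial. This is clear for a torus.

In higher genus, fix a hyperbolic metric on $S'$. Let $\mathcal A$ be the finite set of simple closed geodesics no longer than the longest given loop. By Hempel [He], $S'$ carries Heegaard splittings of arbitrarily large distance. Take one whose distance exceeds the diameter of $\mathcal A$ in the curve graph. One of its two handlebodies has no meridian in $\mathcal A$. By Lemma 2.2(1), it kills none of the given loops. ∎

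**Lemma 8.2.** *Let $\mu$ and $\mu'$ each consist of $p$ disjoint curves on a surface $S$ of genus $g>2p$. Suppose that the $2p$ classes are linearly independent in $H_1(S;\mathbb Q)$, and that all their algebraic intersection numbers vanish. Then $S[\mu]$ and $S[\mu']$ have no common meridian.*

*Proof.* Let $V$ and $V'$ be the spans of $\mu$ and $\mu'$. They are the kernels of the maps from $H_1(S;\mathbb Q)$ to the homology of the two compression bodies. A common meridian $c$ has its class in $V\cap V'=0$, so it separates $S$.

A disc bounded by $c$ separates $S[\mu]$. The inner boundary of $S[\mu]$ is connected, because $\mu$ is independent. So one of the two pieces has boundary consisting only of the disc and one side $S_1$ of $c$. By "half lives, half dies", $V$ contains a Lagrangian subspace $L$ of $H_1(S_1;\mathbb Q)$. In particular, $S_1$ has genus at most $p<g/2$, so it is the side of smaller genus.

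In the same way, $V'$ contains a Lagrangian $L'$ of the same non-zero space $H_1(S_1;\mathbb Q)$. Since $L$ and $L'$ are orthogonal, they are equal. This contradicts $V\cap V'=0$. ∎

### Parts (1) and (2)

For $k=6$, let $T$ be the Klein bottle obtained from the standard unit equilateral tiling of the plane by dividing by
$$(x,y)\mapsto(x+100,-y),\qquad (x,y)\mapsto(x,y+100\sqrt3).$$
For $k=5$, let $T$ be the projective plane obtained as the antipodal quotient of the icosahedron. In both cases $T$ is simplicial and non-orientable, and its dual graph has girth $k$. Let it have $m$ triangles and $p$ vertices.

For large $g$, put $q=\lfloor(g-g_0)/2m\rfloor-1$. In the triangulation of Lemma 7.2, insert $q+1$ consecutive pillows at each triangle $t$ of $T$. This replaces $t$ by faces $t^0,\dots,t^{q+1}$. Pad at $\tau$ to obtain exactly $g$ tetrahedra. Let $M$ be the resulting simple manifold, with boundary $S$.

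A vector $x\in\{1,\dots,q\}^m$ selects a face $t^{x_t}$ for each $t$. The sides of the selected faces still occur in the order (5). So we obtain an embedded punctured copy of $T$, with boundary
$$\mu_x=\{a_v(x):v\text{ a vertex of }T\}.$$

**Claim 1.** *All algebraic intersection numbers $a_v(x)\cdot a_{v'}(x')$ vanish.*

Let $\Gamma\subset S$ be the graph formed by the boundary sides of all the faces $t^j$. The truncation triangles of a pillow form a connected surface whose interior embeds in $S\setminus\Gamma$. Its boundary consists of three bigons. Each bigon is formed by the boundary sides of $t^j$ and $t^{j+1}$ at one corner of $t$.

Each bigon can thus be homotoped off $\Gamma$, so it has zero intersection with every cycle in $\Gamma$. With matching orientations, $a_v(x)-a_v(x')$ is a sum of bigons. Hence
$$a_v(x)\cdot a_{v'}(x')=a_v(x')\cdot a_{v'}(x')=0,$$
because $\mu_{x'}$ is embedded.

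**Claim 2.** *If $x$ and $x'$ agree in fewer than $k$ coordinates, then the $2p$ classes of $\mu_x$ and $\mu_{x'}$ are linearly independent over $\mathbb Q$.*

Suppose that
$$\sum_v\lambda_v\,a_v(x)+\sum_v\lambda'_v\,a_v(x')=0. \tag{6}$$
Orienting $a_v(x)$ is the same as locally orienting $T$ at $v$. So $\lambda$ is naturally a 0-cochain on $T$, with rational coefficients twisted by the orientation character.

Let $t$ be a triangle with $x_t\ne x'_t$, and let $v,v'$ be two of its vertices. Orient $a_v(x)$ and $a_{v'}(x)$ using one orientation of $t$. Construct a loop in $S$ as follows. Cross the boundary side of $t^{x_t}$ at $v$ into the pillow above. Travel within that pillow to the boundary side at $v'$, and cross it into the pillow below. Then return to the start within that pillow.

This loop meets $\Gamma$ in just two points. Since $M$ is oriented and one crossing is upward and the other downward, their signs are opposite. Intersecting the loop with (6) gives $\lambda_v=\lambda_{v'}$.

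So the coboundary $\delta\lambda$ vanishes on all sides of every triangle with $x_t\ne x_t'$. View its support as a subgraph of the dual graph of $T$. This subgraph has fewer than $k$ vertices. It has no vertex of valence one, because $\delta\lambda$ is a cocycle. As the dual graph has girth $k$, the support is empty.

Thus $\lambda$ is a twisted 0-cocycle on a connected non-orientable surface, and so $\lambda=0$. By symmetry $\lambda'=0$. This proves Claim 2.

A given vector agrees in at least $k$ coordinates with at most $\binom mk q^{m-k}$ vectors. Choosing greedily, we find a set $\mathcal X$ of at least $q^k/\binom mk$ vectors, any two of which agree in fewer than $k$ coordinates. For a fixed $\kappa>0$ and all large $g$, we have $|\mathcal X|\ge\kappa g^k$.

By the two claims and Lemma 8.2, the compression bodies $S[\mu_x]$, for $x\in\mathcal X$, have pairwise disjoint sets of meridians. A set $\mathcal C$ of fewer than $\kappa g^k$ curves therefore contains no meridian of some $S[\mu_x]$. Lemma 8.1 extends this compression body to a handlebody with no meridian in $\mathcal C$. The resulting attachment contains $T$. This proves parts (1) and (2). ∎

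### Part (3)

Let $T$ be the Klein bottle with two triangles and one vertex. Pad the triangulation of Lemma 7.2 with $n_1$ tetrahedra at $\tau$ and $n_2$ at $\tau'$, where $n_1+n_2=g-g_0$ and $|n_1-n_2|\le1$. Write $r=r_g$.

The resulting manifold contains a once-punctured Klein bottle. Its boundary $a$ is homotopic to a path of six distinct edges of the tiling of $S$, each of length $2r$.

By (5), each pair $s_i,s'_i$ has $3g+O(1)$ dihedral angles on either side. So the path turns through angles $\theta_1,\dots,\theta_6=O(1/g)$. Its holonomy is a product of six factors, each of which is $\operatorname{diag}(e^r,e^{-r})$ times a rotation matrix of angle $\theta_i/2$. The trace is
$$e^{6r}\Big(\prod_i\cos(\theta_i/2)+O(e^{-2r})\Big)=e^{6r}\big(1+O(g^{-2})\big).$$
Hence $a$ is essential, and its length is
$$\ell(a)=12r-O(g^{-2}). \tag{7}$$

Next we bound the distance $\sigma$ between two distinct lifts of the geodesic $a$. The turning angles tend to zero and the edge lengths tend to infinity. So each lift of the edge path is within Hausdorff distance $o(1)$ of its axis. Distinct lifts share no edge, because the path uses six distinct edges of $S$.

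For large $g$, the midpoint of any edge is more than $1/2$ from every other edge. Indeed, the hyperbolic sine of this distance is $\sinh r\,\sin(\pi/3g)$, which tends to 1. It follows that two axes cannot stay within $1/4$ of each other along a segment of length $2r+1$.

On the other hand, geodesics at a small distance $\sigma$ stay within $1/4$ of each other for a length $2\log(1/\sigma)-O(1)$. Therefore $\sigma\ge c_0e^{-r}$ for a constant $c_0>0$.

Every meridian $c\ne a$ of $S[a]$ bounds a one-holed torus containing $a$ as a non-separating curve [BV, Proposition 2.5]. Cut this torus along $a$, and let $\sigma$ be the distance in the resulting pair of pants between the two copies of $a$. This is the distance between two distinct lifts of $a$. The hexagon formula gives
$$\cosh(\ell(c)/4)=\sinh(\ell(a)/2)\,\sinh(\sigma/2).$$
So $\ell(c)\ge20r-O(1)$, which exceeds $\ell(a)$ for large $g$.

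Thus none of the finitely many simple closed geodesics shorter than $a$ is a meridian of $S[a]$. By Lemma 8.1, there is a handlebody in which $a$ is a shortest meridian. The resulting attachment contains a Klein bottle, and (7) completes the proof. ∎
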